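\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[left=1.25in, right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}

\title{Moves, minimum degree, and the connectivity of flip graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three families of flip graphs: saturated chains on any polytope whose oriented 1-skeleton is a Hasse diagram, reduced words in any Coxeter group, and reduced plabic graphs for any positroid. In each case the vertex connectivity equals the minimum degree $\delta$ once $\delta$ exceeds an absolute constant, and it is always within a constant of $\delta$. Moreover, after deleting exponentially many vertices (in $\delta$), one component contains all but a few of the rest. We also show that every reduced plabic graph for the top cell of $\mathrm{Gr}(k,n)$, $2\le k\le n-2$, admits at least $\sqrt n/4$ square moves. This gives a highly connected form of Postnikov's move-equivalence theorem, without restriction to BCFW bridge decomposable graphs.
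\end{abstract}

\keywords{Flip graph, vertex connectivity, monotone path, reduced word, plabic graph, weak separation}
\subjclass[2020]{05C40, 52B05, 05E14}

\maketitle

\section{Introduction}\label{sec:intro}

Reduced words of a Coxeter group element are connected by braid moves \cite{BB}, monotone paths on a polytope by flips across 2-faces \cite{BKS}, and reduced plabic graphs by Postnikov's moves \cite{Pos}. Balinski's theorem on graphs of polytopes suggests asking how many objects must be removed before such a statement fails.

Athanasiadis, Edelman, and Reiner \cite{AER} proved that the graph of monotone paths on a simple $d$-polytope is $(d-1)$-connected, whereas for general polytopes of dimension $d\ge3$ the best bound is 2. Gaetz and Hersh \cite{GH} treated directionally simple polytopes whose oriented 1-skeleton is the Hasse diagram of a lattice. They proved that the flip graph of an interval with $a$ atoms is connected and $(a-1)$-connected, applied this to BCFW bridge decomposable plabic graphs, and asked how far their theorem extends.

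The connectivity $\kappa$ of a graph is at most its minimum degree $\delta$. We show that this is essentially the only obstruction, and that neither simplicity nor the lattice property is needed. Our results concern the following graphs, defined in Section~\ref{sec:prelim}.
\begin{itemize}
\item[(P)] A connected component of the flip graph $\M(u,v)$ of directed paths between two vertices of a polytope, for a facial orientation with the Hasse diagram property.
\item[(W)] The graph of reduced words of an element of a Coxeter group.
\item[(G)] The square move graph of the reduced plabic graphs of a positroid.
\end{itemize}
In (P), the whole graph $\M(u,v)$ is connected in the setting of \cite{GH}. It is also connected when $u$ and $v$ are the source and sink for a generic cost vector \cite{AER,BKS}.

\begin{thm}\label{thm:intro-degree}
A graph of type \textup{(P)} or \textup{(W)} satisfies $\kappa\ge\delta-5$, and $\kappa=\delta$ if $\delta\ge26$. A graph of type \textup{(G)} satisfies $\kappa\ge\delta-9$, and $\kappa=\delta$ if $\delta\ge44$. When $\delta$ is strictly above these thresholds, every separating set of minimum size is the neighborhood of a vertex.
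\end{thm}

The Hasse diagram property cannot be dropped: monotone paths on antiprisms give flip graphs with $\kappa\le2$ and $\delta$ arbitrarily large (Example~\ref{ex:antiprism}). The property does hold for every zonotope. Thus the lower bounds of Athanasiadis and Santos \cite{AS} on the number of flips of a monotone path on a zonotope are, up to an additive 5, lower bounds on connectivity.

Vertex connectivity only detects the cost of isolating one vertex. Our second main result shows that cutting these graphs into two large pieces is exponentially more expensive. All logarithms are to base 2.

\begin{thm}\label{thm:intro-exp}
Let $G$ be of type \textup{(P)}, \textup{(W)}, or \textup{(G)}, and let $C=2700$. If $S$ is a set of vertices with $2\le|S|\le2^{\delta/C}$, then one component of $G-S$ contains all but at most
\[
\frac{C\,|S|\log|S|}{\delta}\le |S|
\]
vertices of $G-S$.
\end{thm}

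In the setting of \cite{GH} we have $\delta\ge a-1$, so the number of chains which may be deleted is exponential in $a$. The same applies to monotone paths on simple $d$-polytopes with the Hasse diagram property, where $\delta\ge d-1$. The exponential range is optimal up to the value of $C$ (Example~\ref{ex:cube}).

To apply these theorems elsewhere we need lower bounds on $\delta$.

\begin{thm}\label{thm:intro-count}
\leavevmode
\begin{enumerate}
\item For $2\le k\le n-2$, every reduced plabic graph for the top cell of $\mathrm{Gr}(k,n)$ admits at least $\sqrt n/4$ square moves.
\item For $n\ge2$, every reduced word of $w\in S_n$ admits at least $\ell(w)/(n-1)-1$ commutation or braid moves.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:plabic}
For $2\le k\le n-2$, the square move graph on all reduced plabic graphs for the top cell of $\mathrm{Gr}(k,n)$ has connectivity at least $\sqrt n/4-9$. For large $n$, uniformly in $k$, its connectivity equals its minimum degree. Deleting any $\sigma$ of its vertices, where $2\le\sigma\le2^{\sqrt n/(4C)}$, leaves a component missing at most $\sigma$ further vertices.
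\end{cor}

Likewise, the graph of reduced words of a permutation of length $\Omega(n^2)$ is $\Omega(n)$-connected, and Theorem~\ref{thm:intro-exp} applies to $2^{\Omega(n)}$ deletions. Such a permutation can have a single atom below it in weak order, in which case the bound $a-1$ is zero.

The closest precedents for Theorem~\ref{thm:intro-degree} concern other flip graphs. Wagner and Welzl \cite{WW} proved $\kappa=\delta$ for triangulations of large planar point sets in general position, and Alves Radtke et al.\ \cite{AFORSV} proved it for pseudoline arrangements. For graphs of linear extensions, see Reuter \cite{Reu}. From \cite{WW} we take the idea of examining two vertices at distance two and rerouting along commuting flips. The proof of Theorem~\ref{thm:intro-exp} applies Harper's inequality \cite{Har} on many overlapping cubes. The proof of Theorem~\ref{thm:intro-count}(1) rests on a theorem of Oh and Speyer \cite{OS}.

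\begin{remark}
We have not optimized the constants, and for $\delta<26$ the bounds of \cite{AER,GH} can be better than ours. We do not know whether $\sqrt n$ can be replaced by a linear function in Theorem~\ref{thm:intro-count}. Theorem~\ref{thm:intro-exp} says nothing about larger separators, so it does not imply rapid mixing of the random walk.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

All graphs are finite. The \emph{connectivity} $\kappa(G)$ is the least number of vertices whose deletion leaves a disconnected graph or a single vertex.

\subsection{Move systems}

We first isolate what the three families have in common.

Fix a finite set $\Omega$. A \emph{move} is a pair $\mu=\{X,Y\}$ of distinct subsets of $\Omega$. Its \emph{support} is $X\cup Y$, and its \emph{core} is the symmetric difference $X\triangle Y$. The move is \emph{available} at $T\subseteq\Omega$ if $T\cap(X\cup Y)$ equals $X$ or $Y$. In that case we write $T\mu=T\triangle X\triangle Y$; note that $\mu$ is again available at $T\mu$. Two distinct moves \emph{conflict} if the core of one meets the support of the other, and otherwise they are \emph{independent}.

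\begin{defn}\label{def:system}
Let $\Delta\ge1$. A \emph{move system of range $\Delta$} consists of a family of subsets of $\Omega$, called \emph{states}, and a set of moves, such that for every state $T$:
\begin{enumerate}
\item if $\mu$ is available at $T$, then $T\mu$ is a state;
\item no core of a move available at $T$ contains the core of another such move;
\item each move available at $T$ conflicts with at most $\Delta$ moves available at $T$.
\end{enumerate}
Its \emph{move graph} has the states as vertices, with $T$ adjacent to each $T\mu$.
\end{defn}

By (2), the degree of $T$ is the number of moves available at $T$. A connected component of a move graph is again a move graph of the same range.

We call a set of moves \emph{independent} if its members are pairwise independent. If $\mu$ is available at $T$ and $\nu$ is independent of $\mu$, then $T$ and $T\mu$ agree on the support of $\nu$. Hence
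\begin{equation}\label{eq:persist}
\nu\text{ is available at }T\iff\nu\text{ is available at }T\mu .
\end{equation}
Applying (3) at $T\mu$, we obtain
\begin{equation}\label{eq:degree}
\deg(T\mu)\le\deg(T)+\Delta .
\end{equation}

Let $I$ be an independent set of moves available at $T$. By \eqref{eq:persist}, the moves in any $J\subseteq I$ may be performed in any order; we write $TJ$ for the result. Their cores are disjoint and nonempty, so the states $TJ$ are distinct. These states, with the edges given by moves in $I$, form an $|I|$-dimensional cube $Q(T,I)$.

\subsection{Directed paths and reduced words}

A \emph{polygon} in an acyclic directed graph is a pair of directed paths, its \emph{sides}, which have the same endpoints and are otherwise disjoint. To \emph{flip} a directed path containing one side is to replace that side by the other.

\begin{prop}\label{prop:polygons}
Consider a family of polygons in which every side has at least two edges and any two polygons share at most one edge. Then the directed paths from $u$ to $v$, with flips across these polygons, form a move system of range $2$.
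\end{prop}

\begin{proof}
Regard paths as sets of edges, and a polygon as the move consisting of its two sides. Its core and its support are both its full edge set. A path containing one side contains no edge of the other, so the available moves are exactly the flips. Conditions (1) and (2) are clear.

Suppose that polygons $F\ne F'$ have sides $X,X'$ on the same path. If $X$ and $X'$ share no edge, then the sink of one polygon weakly precedes the source of the other. By acyclicity the polygons then share no edge, so they are independent.

Thus if $F$ and $F'$ conflict, the subpaths $X$ and $X'$ share exactly one edge. Both have at least two edges, so $X'$ either ends with the first edge of $X$ or begins with the last edge of $X$. Each case occurs for at most one $F'$, since two such polygons would share two edges.
\end{proof}

Following \cite{GH}, an acyclic orientation of the 1-skeleton of a polytope is \emph{facial} if every face has a unique source and a unique sink. It has the \emph{Hasse diagram property} if no directed path of length at least two joins the ends of an edge. The graph $\M(u,v)$ consists of the directed paths from $u$ to $v$, joined by flips across 2-faces. Distinct 2-faces share at most one edge, and the Hasse diagram property rules out sides of length one. So graphs of type (P) have range 2.

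Reduced words of $w$ are the saturated chains from $e$ to $w$ in right weak order. Braid moves, including commutations, are flips across the polygons formed by left cosets of finite parabolic subgroups of rank two. Two distinct such cosets meet, if at all, in a coset of a parabolic subgroup of rank at most one. So graphs of type (W) also have range 2. They are connected by the theorem of Matsumoto and Tits \cite[Thm.~3.3.1]{BB}.

\subsection{Plabic graphs}

Order $[n]$ cyclically. Two $k$-subsets $I,J\subseteq[n]$ are \emph{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. We abbreviate $R\cup\{a,b\}$ to $Rab$.

Let $a,b,c,d\notin R$ be cyclically ordered, where $|R|=k-2$. Suppose that a weakly separated collection contains $Rac$ and the \emph{frame} $\{Rab,Rbc,Rcd,Rda\}$. A \emph{mutation} replaces $Rac$ by $Rbd$. We use the following standard description of the square move graph; see \cite{OPS} for background on positroids.

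\begin{thm}[Oh--Postnikov--Speyer \cite{OPS}]\label{thm:OPS}
Face labels identify the reduced plabic graphs of a positroid, up to the moves which do not change face labels, with the maximal weakly separated collections which lie in the positroid and contain its Grassmann necklace. Square moves correspond to mutations, and any two such collections are connected by mutations.
\end{thm}

For the top cell, these are simply the maximal weakly separated collections in $\binom{[n]}k$.

\begin{thm}[Oh--Speyer \cite{OS}]\label{thm:OS}
Any two maximal weakly separated collections in $\binom{[n]}k$ are connected by a sequence of mutations which removes none of their common members.
\end{thm}

\begin{prop}\label{prop:plabic}
The collections in Theorem~\ref{thm:OPS} form a move system of range $4$. A mutation of a given collection is determined by the set which it removes.
\end{prop}

\begin{proof}
Take $\Omega=\binom{[n]}k$. A mutation is the move $\{X,Y\}$, where $X$ and $Y$ consist of the frame together with $Rac$ and $Rbd$, respectively. These last two sets are not weakly separated, so the move is available at a state $T$ exactly when $T$ contains $X$ or $Y$.

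Call distinct members $Kp,Kq$ of $T$, where $|K|=k-1$, \emph{neighbors} if:
\begin{itemize}
\item[(N1)] one of the two open arcs between $p$ and $q$ contains no $z\notin K$ with $Kz\in T$;
\item[(N2)] one of these arcs contains no $z\in K$ with $Kpq\setminus\{z\}\in T$.
\end{itemize}
This relation is symmetric. We claim that if $Rac$ can be mutated, then its neighbors are exactly the members of the frame.

Let $z$ lie in the open arc $(b,c)$. If $z\notin R$, then $Raz$ is not weakly separated from $Rbc$. If $z\in R$, then $Rabc\setminus\{z\}$ is not weakly separated from $Rda$. So neither set is in $T$, and $Rab$ is a neighbor of $Rac$. The analogous statements hold after exchanging $a$ with $c$, or $b$ with $d$. Hence the whole frame consists of neighbors.

Conversely, let $J$ be a neighbor obtained from $Rac$ by replacing $p$ with $q$. Since $J$ is weakly separated from $Rbd$, we have $p\in\{a,c\}$ or $q\in\{b,d\}$. If both hold, then $J$ is in the frame. Up to symmetry, two cases remain.

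If $p=c$ and $q\notin\{b,d\}$, then $q\notin(b,c)\cup(c,d)$ by the observations above. Thus $b$ and $d$ lie on different arcs between $p$ and $q$, contradicting (N1). If $q=b$ and $p\in R$, then similarly $p\notin(a,b)\cup(b,c)$. Thus $a$ and $c$ lie on different arcs, contradicting (N2). This proves the claim. In particular, the removed set determines the frame, and hence the mutation.

Now consider distinct mutations $I\mapsto I^*$ and $J\mapsto J^*$ of $T$. The sets $I^*,J^*$ lie outside $T$. They are distinct, because $I$ is the only member of $T$ not weakly separated from $I^*$, and likewise for $J$. So the cores are disjoint, and the mutations conflict only if one of $I,J$ lies in the frame of the other. By the claim, $J$ is then one of the four neighbors of $I$.
\end{proof}

\section{Connectivity of move graphs}

In this section we prove Theorem~\ref{thm:intro-degree}. Here and in Section~\ref{sec:exp}, $G$ is a connected move graph of range $\Delta$ and minimum degree $\delta$.

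\begin{lem}\label{lem:separator}
Let $S$ be a set of vertices, and suppose that $v\in S$ has neighbors $x,y$ in different components of $G-S$. Then $|S|\ge\delta-2\Delta-1$. If neither $x$ nor $y$ is isolated in $G-S$, then $|S|\ge2\delta-9\Delta-8$.
\end{lem}

\begin{proof}
Let $\gamma$ be a path with $r$ edges which contains $x,v,y$ consecutively. Let $E$ be the set of moves which are available at $v$ and independent of every move used by $\gamma$. We first show that
\[
|E|\ge\delta-r(\Delta+1).
\]
Start with all moves available at $v$, and traverse $\gamma$ outward from $v$ in each direction. Before each step, discard the move used in that step and all moves conflicting with it. By \eqref{eq:persist}, the moves retained so far are available at the current state, so each step discards at most $\Delta+1$ of them.

For an independent set $I\subseteq E$, performing $I$ at every state of $\gamma$ gives a path $\gamma I$. All states of $\gamma$ agree on the cores of the moves in $E$. Hence $\gamma I$ and $\gamma I'$ are disjoint unless the cores in $I$ and in $I'$ have the same union. By Definition~\ref{def:system}(2), for any fixed $\mu\in E$ the following paths are therefore pairwise disjoint:
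\[
\gamma,\qquad\gamma\{\nu\}\ \ (\nu\in E),\qquad
\gamma\{\mu,\nu\}\ \ (\nu\in E\text{ independent of }\mu).
\]
Each $\gamma\{\nu\}$ contains a neighbor of $x$ and a neighbor of $y$, so it meets $S$. Taking $\gamma=(x,v,y)$ gives $|S|\ge1+|E|\ge\delta-2\Delta-1$.

Now suppose that $x$ and $y$ have neighbors $x'$ and $y'$ in $G-S$. Take $\gamma=(x',x,v,y,y')$, so that $|E|\ge\delta-4\Delta-4$. If every $\gamma\{\nu\}$ contains at least two vertices of $S$, then $|S|\ge2|E|+1$, which suffices.

Otherwise, choose $\mu\in E$ such that $\gamma\{\mu\}$ contains exactly one vertex of $S$. Then one of $x\mu,x'\mu$ lies in the component of $x$, and one of $y\mu,y'\mu$ lies in the component of $y$. Every $\gamma\{\mu,\nu\}$ contains neighbors of these two vertices, so it meets $S$. There are at least $|E|-1-\Delta$ choices of $\nu$. Therefore
\[
|S|\ge1+|E|+(|E|-1-\Delta)\ge2\delta-9\Delta-8.\qedhere
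\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-degree}]
A complete graph has $\kappa=\delta$ and no separating set, so suppose that $G$ is not complete. Let $S$ be a separating set of minimum size; then $1\le|S|=\kappa\le\delta$. By minimality, each $v\in S$ has a neighbor in every component of $G-S$. Lemma~\ref{lem:separator} gives $\kappa\ge\delta-2\Delta-1$.

If $G-S$ has an isolated vertex, then $S$ is its neighborhood and $\kappa=\delta$. Otherwise the lemma gives $\kappa\ge2\delta-9\Delta-8$. This forces $\kappa=\delta$ when $\delta=9\Delta+8$, and it is impossible when $\delta>9\Delta+8$. Now take $\Delta=2$ or $\Delta=4$, using Propositions~\ref{prop:polygons} and~\ref{prop:plabic}.
\end{proof}

Without the Hasse diagram property, one flip can conflict with arbitrarily many others, and both Theorems~\ref{thm:intro-degree} and~\ref{thm:intro-exp} fail.

\begin{ex}\label{ex:antiprism}
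For even $m\ge10$, consider the antiprism with vertices
\[
z_j=\bigl(\cos(\pi j/m),\ \sin(\pi j/m),\ (-1)^j\bigr),\qquad j\in\mathbb Z/2m\mathbb Z.
\]
Its edges are $z_jz_{j+1}$ and $z_jz_{j+2}$. Its 2-faces are the triangles $z_jz_{j+1}z_{j+2}$ and two $m$-gons. For small $\epsilon>0$, the cost vector $-(\cos\epsilon,\sin\epsilon,0)$ orders the vertices as
\[
z_0,\ z_1,\ z_{-1},\ z_2,\ z_{-2},\ \ldots,\ z_{m-1},\ z_{1-m},\ z_m.
\]

Consider the part of a monotone path from $z_0$ to $z_m$ on which $2\le|j|\le m-2$. There the sign of $j$ is constant, and the path takes at least $(m-6)/2$ steps, each increasing $|j|$ by 1 or 2. A step of size 2 can be flipped across a triangle, as can two consecutive steps of size 1. Hence $\M(z_0,z_m)$ has $\delta\ge\lfloor(m-6)/4\rfloor$.

Flips across triangles preserve the sign. One $m$-gon runs from $z_0$ to $z_m$ and the other from $z_1$ to $z_{1-m}$, so each contributes exactly one edge to the flip graph. Deleting one endpoint of each of these edges separates the paths of the two signs. Thus $\kappa\le2$, and both sides of the separation have size exponential in $m$.
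\end{ex}

\section{Deleting exponentially many vertices}\label{sec:exp}

In this section we prove Theorem~\ref{thm:intro-exp}. We first find a component of $G-S$ containing most of every cube of a suitable dimension. We then bound the number of vertices outside it by a polynomial in $|S|$, and finally improve this bound by counting edges. Throughout, $D=\Delta+1$ and $\sigma=|S|$.

\begin{lem}\label{lem:giant}
Let $d\ge1$ satisfy $(d+1)\sigma<2^{d-2}$ and $3Dd\le\delta$. Then $G-S$ has a component $K$ which contains more than half of the vertices of every cube $Q(T,I)$ with $|I|=d$.
\end{lem}

\begin{proof}
By Harper's edge-isoperimetric inequality \cite{Har}, at least $|B|$ edges leave any set $B$ of at most half the vertices of a cube. Let $Q$ be one of our $d$-cubes. Every edge of $Q$ leaving a component of $Q-S$ ends in $S$, and there are at most $d\sigma$ such edges. So the components of size at most $2^{d-1}$ have at most $d\sigma$ vertices in total. There is therefore a unique larger component, which we call the \emph{bulk} of $Q$. It omits at most $(d+1)\sigma<2^{d-2}$ vertices of $Q$.

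It follows that two $d$-cubes with a common $(d-1)$-dimensional face have intersecting bulks. We use this to show that all bulks lie in one component of $G-S$.

First consider two $d$-cubes $Q(T,I)$ and $Q(T,J)$ at the same state. Each move available at $T$ fails to be independent of at most $D$ such moves, including itself. Since $\delta\ge3Dd$, we can greedily choose an independent set $H$ of $d$ moves at $T$, each independent of every member of $I\cup J$. Exchanging one move at a time takes $I$ to $H$, and then $H$ to $J$, through independent sets. So the two bulks lie in the same component $K_T$.

Finally, if $\mu$ is available at $T$, extend it to an independent set $I$ of size $d$. Then $Q(T,I)=Q(T\mu,I)$, so $K_T=K_{T\mu}$. As $G$ is connected, $K_T$ does not depend on $T$.
\end{proof}

We have no upper bound on the degrees in $G$, so a vertex of $S$ may lie in a great many cubes. The weights in the next proof compensate for this.

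\begin{lem}\label{lem:stray}
In the setting of Lemma~\ref{lem:giant}, let $A$ be the set of vertices outside $S\cup K$. Then $|A|\le\sigma e^{2Dd}$.
\end{lem}

\begin{proof}
Let $T\in A$. Every $d$-cube $Q(T,I)$ meets $S$, since otherwise it would lie in $K$. Greedily choose an independent set $I_T$ of $m_T=\lceil\deg(T)/D\rceil\ge d$ moves available at $T$. A uniformly random $d$-subset of $I_T$ contains a given $J\subseteq I_T$ with probability at most $(d/m_T)^{|J|}$. By the union bound,
\begin{equation}\label{eq:union}
1\le\sum_{\substack{J\subseteq I_T,\ |J|\le d\\ TJ\in S}}\Bigl(\frac d{m_T}\Bigr)^{|J|}.
\end{equation}

Consider a term of this sum, and put $s=TJ$. By \eqref{eq:degree},
\[
\deg(s)\le\deg(T)+\Delta d\le2Dm_T,
\]
so $d/m_T\le2Dd/\deg(s)$. The moves in $J$ are available at $s$, and the pair $(s,J)$ determines $T=sJ$. Summing \eqref{eq:union} over $T\in A$ and grouping terms by $s$, we obtain
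\[
|A|\le\sum_{s\in S}\Bigl(1+\frac{2Dd}{\deg(s)}\Bigr)^{\deg(s)}\le\sigma e^{2Dd}.\qedhere
\]
\end{proof}

The last lemma adapts the usual inductive proof of the edge-isoperimetric inequality for the cube.

\begin{lem}\label{lem:edges}
A nonempty set $B$ of vertices spans at most $D|B|\log|B|$ edges of $G$.
\end{lem}

\begin{proof}
We induct on $b=|B|$, the case $b=1$ being trivial. Choose $\omega\in\Omega$ lying in some but not all states of $B$. Membership of $\omega$ divides $B$ into parts of sizes $1\le b_0\le b_1$. An edge between the parts comes from a move whose core contains $\omega$. Such moves pairwise conflict, so at most $D$ are available at any state. The number of edges spanned by $B$ is therefore at most
\[
D(b_0\log b_0+b_1\log b_1+b_0)=D\bigl(b_0\log(2b_0)+b_1\log b_1\bigr)\le Db\log b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-exp}]
We prove the statement for every connected move graph, with $C=108D^2$. All three families have range 4, so we may then take $D=5$ and $C=2700$.

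Put $L=\log\sigma$, so that $1\le L\le\delta/C$. Let $d=\lceil2L\rceil+6$; then $8\le d\le9L$. We have $d+1\le2^{d/2}$ and $\sigma\le2^{d/2-3}$, and also $3Dd\le27DL\le\delta$. So Lemmas~\ref{lem:giant} and~\ref{lem:stray} apply. Since $18\log e<26$ and $L+1\le DL$, they give
\[
\log(|A|+\sigma)\le L+1+2Dd\log e\le27DL.
\]

Every edge with an endpoint in $A$ has both endpoints in $A\cup S$. Lemma~\ref{lem:edges} now yields
\[
\frac{\delta|A|}2\le27D^2L\,(|A|+\sigma).
\]
That is, $|A|\le\theta(|A|+\sigma)$, where $\theta=CL/(2\delta)\le1/2$. Hence $|A|\le2\theta\sigma=C\sigma L/\delta$.
\end{proof}

\begin{ex}\label{ex:cube}
In the affine Coxeter group of type $\widetilde A_3$, consider the word $(s_1s_3)(s_0s_2)(s_1s_3)\cdots$ with $m$ bracketed factors. The only moves ever available exchange the two letters of a factor. So the word is reduced, and its graph is the $m$-cube, with $\delta=m$. Deleting a middle layer, of size $O(2^m/\sqrt m)$, leaves two components of size $(1/2-o(1))2^m$. Thus no value of $C$ makes the conclusion of Theorem~\ref{thm:intro-exp} true for all $|S|\le2^\delta$.
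\end{ex}

\section{The number of available moves}

In this section we prove Theorem~\ref{thm:intro-count}. Let $T$ be a maximal weakly separated collection in $\binom{[n]}k$, and let $\U\subseteq T$ consist of the sets which can be mutated. By Proposition~\ref{prop:plabic}, the degree of $T$ is $|\U|$. We first observe that $\U$ determines $T$.

\begin{lem}\label{lem:determine}
Every $k$-set $J$ which is weakly separated from all members of $\U$ belongs to $T$.
\end{lem}

\begin{proof}
Extend $\U\cup\{J\}$ to a maximal weakly separated collection $T'$. By Theorem~\ref{thm:OS}, we can pass from $T$ to $T'$ without removing a member of $\U$. But every mutation of $T$ removes a member of $\U$. Hence $T'=T$.
\end{proof}

Call a cyclic interval $W\subseteq[n]$ \emph{nested} if the sets $M\cap W$, for $M\in\U$, form a chain under inclusion. The sets constructed in the next proof are versions of the chamber sets of Leclerc and Zelevinsky \cite{LZ}.

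\begin{lem}\label{lem:window}
If $5\le k\le n-5$, then no cyclic interval of five elements is nested. If $2\le k\le n-2$, then every cyclic interval of three elements meets a member of $\U$.
\end{lem}

\begin{proof}
Suppose that $W$ is a counterexample to either statement. After rotating, $W=\{1,\ldots,m\}$ with $m=5$ or $m=3$. There is a linear order $\prec$ on $W$ for which every $M\cap W$, $M\in\U$, is an initial segment.

We may assume that there are $a<b<c$ in $W$ with $c\prec b\prec a$. For $m=3$, all the sets $M\cap W$ are empty, so $\prec$ can be chosen freely. For $m=5$, the Erd\H os--Szekeres theorem gives three elements on which $<$ and $\prec$ agree or are opposite. If they agree, reflect the circle; this preserves weak separation and mutations.

Partially order $W$ by setting $x\lhd y$ when both $x<y$ and $x\prec y$. Then $\{a,b,c\}$ is an antichain. Let $P$ be the set of elements strictly below at least one of $a,b,c$. The sets
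\[
P_1=P\cup\{b\},\qquad P_2=P\cup\{a,c\}
\]
are order ideals for $\lhd$, and $|P_2|=|P_1|+1$. In both cases our hypotheses give $0\le k-|P_i|\le n-m$. Let $R_i$ consist of the last $k-|P_i|$ elements of $[n]$; it is disjoint from $W$. Put $J_i=R_i\cup P_i$.

We claim that $J_i$ is weakly separated from each $M\in\U$. Read the circle starting with $R_i$, continuing with $W$, and ending with the remaining elements. The set $M\setminus J_i$ misses the first block, and $J_i\setminus M$ misses the last. Within $W$, let $y\in P_i\setminus M$ and $x\in M\setminus P_i$. Since $M\cap W$ is an initial segment, $x\prec y$. If also $x<y$, then $x\lhd y$, which is impossible because $P_i$ is an ideal. So $y<x$. Thus all of $J_i\setminus M$ precedes all of $M\setminus J_i$, proving the claim.

By Lemma~\ref{lem:determine}, both $J_1$ and $J_2$ belong to $T$. However, $J_2\setminus J_1=\{a,c\}$ and $J_1\setminus J_2=\{b,r\}$, where $r\notin W$ is the element of $R_1\setminus R_2$. Since $a<b<c<r$, the two sets are not weakly separated, a contradiction.
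\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-count}]
For (1), put $s=|\U|$. Complementation preserves weak separation and mutations, so we may assume that $k\le n-k$.

Suppose that $k\ge5$. By Lemma~\ref{lem:window}, each of the $n$ cyclic intervals of five elements meets both $M\setminus M'$ and $M'\setminus M$ for some $M,M'\in\U$. For a fixed pair, weak separation lets us divide $[n]$ into two arcs, containing $M\setminus M'$ and $M'\setminus M$ respectively. At most eight intervals of five elements meet both arcs. Hence $n\le8\binom s2$, and $s>\sqrt n/2$.

Suppose that $k\le4$. The members of $\U$ contain at most $4s$ elements in total, and these meet all $n$ cyclic intervals of three elements. Hence $n\le12s\le12s^2$, and $s>\sqrt n/4$.

For (2), let $i_1\cdots i_\ell$ be a reduced word admitting $f$ moves. Cut it after position $j$ whenever $|i_j-i_{j+1}|\ge2$ or $i_{j-1}=i_{j+1}$. The first condition gives a commutation move, and the second gives a braid move because the word is reduced. So there are at most $f$ cuts. Each piece is an increasing or decreasing run of consecutive integers, and so has at most $n-1$ letters. Thus $\ell\le(f+1)(n-1)$.
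\end{proof}

Corollary~\ref{cor:plabic} follows by inserting $\delta\ge\sqrt n/4$ into Theorems~\ref{thm:intro-degree} and~\ref{thm:intro-exp}.

\end{document}
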